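# Phase Separation in the t–J Model at Large Exchange Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The t–J model is the standard description of a doped quantum antiferromagnet. Emery, Kivelson and Lin predicted in 1990 that, when the exchange $J$ is large compared with the hopping $t$, the system separates into an undoped antiferromagnet and a region with no electrons. Numerical work supports this prediction, but the usual expansions cannot establish it, because the dense phase is not a perturbation of a classical state.

We prove the prediction on $\mathbb Z^d$, for every $d\ge2$ and $J>8|t|$. The ground-state energy per site is exactly linear in the density, and $N$ electrons occupy a set whose perimeter is of order $N^{1-1/d}$. We also prove that, on the triangular and face-centered cubic lattices, separation persists at positive temperature as a first-order transition. On $\mathbb Z^d$, our positive-temperature theorem needs an additional attraction $V>J/(4d)$. Its proof locates the interfaces by measuring a small, adaptively chosen set of sites, and then inserts the regions they bound into equilibrium states. It uses neither a cluster expansion nor reflection positivity.

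## 1 Introduction

Particles that attract one another tend to gather into a dense phase, which coexists with a dilute one. The basic example is the classical lattice gas, in which each pair of neighboring particles lowers the energy by a fixed amount. When the number of particles is fixed, the energy of the occupied set is a constant plus a multiple of its perimeter. Peierls' argument then shows that the system separates at low temperature.

Whether electrons behave in this way is a long-standing question in the theory of doped antiferromagnets. There, the attraction comes from spin exchange: every missing electron breaks some antiferromagnetic bonds, and fewer bonds are broken when the holes stay together. Two effects complicate the comparison with the lattice gas. Electrons gain kinetic energy by spreading out. Moreover, the energy of a cluster is that of a quantum Heisenberg model on an irregular graph, which is not a local function of the cluster's shape.

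### 1.1 The t–J Model

We work on two families of lattices with vertex set $\mathbb Z^d$, $d\ge2$. In the *hypercubic lattice*, neighbors differ by $\pm e_i$. In the *lattice $A_d$*, they may also differ by $e_i-e_j$ with $i\ne j$. Thus $A_2$ is the triangular lattice and $A_3$ is the face-centered cubic lattice. We write $z$ for the degree, $\partial A$ for the set of edges with exactly one endpoint in $A$, and $Q_L=\{1,\dots,L\}^d$.

Each site is empty or holds one spin-$\frac12$ fermion. Let $c_{x\sigma}$ be the annihilation operators, projected onto the space with no double occupancy, and let $n_x$ and $\mathbf S_x$ be the number and spin operators. The Hamiltonian of a finite set $A$ is $H_A=\sum_{xy\subset A}h_{xy}$, where the sum runs over edges and

$$
h_{xy}=-tK_{xy}+J\,\mathbf S_x\cdot\mathbf S_y-u\,n_xn_y,\qquad K_{xy}=\sum_\sigma\big(c_{x\sigma}^\dagger c_{y\sigma}+c_{y\sigma}^\dagger c_{x\sigma}\big),\qquad u=\frac J4+V .
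$$

Here $t\in\mathbb R$, $J>0$ and $V\ge0$. The t–J model [ZR88] is the case $V=0$. We write $\hat N=\sum_x n_x$, and $X$ for the random set of occupied sites obtained by measuring every $n_x$.

At temperature $T>0$, the grand potential of the torus $\mathbb T_k=(\mathbb Z/k\mathbb Z)^d$ is

$$
g_k(\mu)=-\frac{T}{k^d}\log\operatorname{Tr}e^{-(H_{\mathbb T_k}-\mu\hat N)/T}.
$$

The usual division into boxes shows that $g=\lim_k g_k$ exists [Rue69]. The free energy at density $\rho\in[0,1]$ is the convex function $f(\rho)=\sup_\mu\,(g(\mu)+\mu\rho)$. We denote by $e_0$ and $f_0$ the limiting ground-state energy and free energy per site of the fully occupied torus.

Emery, Kivelson and Lin [EKL90] argued that the t–J model phase separates, and that above a critical value of $J/t$ the hole-rich phase contains no electrons. On the square lattice, calculations with small bound clusters place this value at about $3.44$ [HM95]. High-temperature series suggest a first-order transition with $T_c\approx0.25J$ for large $J/t$ [PL00]. Separation at large $J/|t|$ is also expected on the triangular lattice [WYT+04]. The behavior at small $J/t$ has been much disputed [HM97, PL00], and we do not address it.

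We know of no proof of phase separation for the t–J model with $t\neq0$. The closest results concern ground states of the Falicov–Kimball model [FLU02] and of the strongly asymmetric Hubbard model [Uel04]. They rest on eigenvalue estimates for free fermions, which have no counterpart here. Quantum Pirogov–Sinai theory [BKU96, DFF96] treats small perturbations of classical Hamiltonians, whereas the dominant term of the t–J model is the Heisenberg antiferromagnet. Reflection positivity applies to diluted classical and quantum magnets without hopping [CSZ00, KL19], but it is not known to hold for the doped t–J model.

### 1.2 Results

Our first result establishes complete separation in the ground state. Let $E_{L,N}$ be the lowest energy of $N$ electrons in $Q_L$.

**Theorem 1 (Ground states).** *Consider the hypercubic lattice, and suppose that $\kappa:=J/8+V/2-|t|>0$. There are positive constants $C_1,C_2,\theta$, depending only on $d,t,J,V$, such that for all $1\le N\le L^d$,*

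$$
e_0N+2d\kappa\,N^{1-1/d}\;\le\;E_{L,N}\;\le\;e_0N+C_1N^{1-1/d}.
$$

*Moreover, in every $N$-electron ground state and for every $y\ge0$,*

$$
\mathbb P\big(|\partial X|\ge C_2N^{1-1/d}+y\big)\le e^{-\theta y}.
$$

For $V=0$, the hypothesis is $J>8|t|$. The energy per site at density $\rho$ is then exactly $\rho e_0$, that of an undoped antiferromagnet next to a vacuum. The constant $8$ is within a factor $2+1/d$ of the best possible. Indeed, isolated electrons have energy arbitrarily close to $-2d|t|$ each, while $e_0\ge-(2d+1)J/4$ by Lemma 5.1. The energy is therefore not linear when $J<8d|t|/(2d+1)$.

The same proof shows that the free energy is linear up to an exponentially small error.

**Corollary 1.1.** *Under the hypotheses of Theorem 1, for all $T>0$ and $\rho\in[0,1]$,*

$$
0\le\rho f_0-f(\rho)\le Te^{-\kappa/T}.
$$

A bound of this kind does not imply a phase transition. For that, $f$ must be exactly affine on an interval. Our second result proves this and describes the typical configurations, in terms of the following event.

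**Definition 1.2 (The $\mathsf{Separated}$ event).** The event $\mathsf{Separated}(\eta,D)$ consists of the sets $X\subseteq Q_L$ for which some $\Lambda\subseteq Q_L$ satisfies

$$
|X\triangle\Lambda|\le\eta L^d\qquad\text{and}\qquad|\partial\Lambda|\le DL^{d-1}.
$$

**Theorem 2 (Positive temperature).** *Consider either the lattice $A_d$ with $V\ge0$, or the hypercubic lattice with $V>J/(4d)$. For every $\eta\in(0,1/4]$ there are positive constants $\varepsilon$ and $D$, depending only on $d$, $V/J$ and $\eta$, such that the following hold whenever $|t|\le\varepsilon J$ and $0<T\le\varepsilon J$.*

1. *The free energy $f$ is affine on $[\eta,1-\eta]$. Hence there is a chemical potential at which the density $-g'(\mu)$ jumps from at most $\eta$ to at least $1-\eta$.*
2. *For every $L$ and every $N\in[\eta L^d,(1-\eta)L^d]$, the Gibbs state of $N$ electrons in $Q_L$ gives $\mathsf{Separated}(\eta,D)$ probability at least $1-\eta$.*

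In particular, the unmodified t–J model has a first-order transition on the triangular and face-centered cubic lattices. Nothing is assumed about the magnetic order of the dense phase.

Theorem 2 does not cover the hypercubic lattice with $V=0$. In that case we prove only Theorem 1 and Corollary 1.1, and the existence of an exact density jump at positive temperature remains open.

### 1.3 New proof techniques

Theorem 1 follows from a chessboard estimate for the exchange term alone. The hopping is then bounded by the perimeter of $X$, as in [Uel04]. This treatment is too wasteful for Theorem 2. At positive temperature the dense phase contains a positive density of holes, so discarding their kinetic energy causes an error proportional to the volume.

We avoid this error by adapting *bridging*, a technique of Miracle, Randall and Streib for classical lattice gases [MRS11]; see also [CDG+19]. Bridging selects the important contours of a configuration and leaves the remaining ones inside nearly pure regions. We use the form in which the bridges are whole lattice lines, as in Calvert, Oh and Randall [COR24]. In those works, bridging serves to count contour systems. We instead turn it into an adaptive quantum measurement, which disturbs the state only near the bridges and the selected contours.

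The second new ingredient is a Peierls-type bound for regions that contain mobile holes. We obtain it by inserting the region into an equilibrium state and applying the variational principle, a device that goes back to Lanford and Ruelle [LR69]. Convexity of $f$ then replaces the metastable free energies of Pirogov–Sinai theory.

## 2 Overview of the proof structure

This section outlines both proofs and points to the formal statements.

**Energy and perimeter.** The term $-\frac J4n_xn_y$ charges $J/8$ for each edge of $\partial X$, and hopping can recover at most $|t|$ per edge. The remaining danger is that an irregular cluster might have lower Heisenberg energy per site than the full lattice. Lemma 4.1 excludes this, and Theorem 1 follows.

**Inserting a region.** For Theorem 2, take any state on a finite set $A$. Cut $A$ out of a large torus in equilibrium and put this state in its place. The free energy of the torus cannot decrease, which gives a lower bound on the free energy of the inserted state (Lemma 5.2).

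Suppose that the torus is nearly full and that the boundary sites of $A$ are occupied. Each edge of $\partial A$ then contributes about $(u-bJ)/2$ to the bound, where $b$ bounds the antiferromagnetic correlation of neighboring spins. On $A_d$, frustration allows $b<1/4$ (Lemma 5.1), so this surface tension is positive even when $V=0$.

**Bridging.** We measure the occupations along random lines and follow every contour that meets them. We stop adding lines once the contours found divide the box into a nearly full region $\Lambda$ and a nearly empty complement. Before that time, each line finds contours of expected size proportional to $L$. The expected number of measurements is therefore at most a constant times $\mathbb E|\partial\Lambda|$ (Lemma 5.4). Each one costs $O(|t|+T)$ in free energy, which the surface tension absorbs.

**Matching bounds.** We insert $\Lambda$ into a dense torus and its complement into a dilute one. This shows that every state of intermediate density has free energy at least the value of a chord of $f$, plus a multiple of $\mathbb E|\partial\Lambda|$, up to $O(L^{d-1})$ (Lemma 5.5). Hence $f$ coincides with its chord. A trial state with exactly $N$ electrons (Lemma 5.6) then bounds $\mathbb E|\partial\Lambda|$.

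## 3 Preliminaries on states and entropy

**States.** A *state* on a finite set $A$ is a density matrix that commutes with $\hat N$. For $A'\subseteq A$, listing the modes of $A'$ first identifies the Hilbert space with a tensor product. This defines restrictions $\varphi|_{A'}$ and products $\varphi\otimes\varphi'$, which are again states. We write $\mathcal S$ for the von Neumann entropy and set

$$
F(\varphi)=\varphi(H_A)-T\mathcal S(\varphi).
$$

We use three standard facts.

- Entropy is additive on products and strongly subadditive [LR73, AM03]: $\mathcal S(\varphi|_{A\cup A'})+\mathcal S(\varphi|_{A\cap A'})\le\mathcal S(\varphi|_A)+\mathcal S(\varphi|_{A'})$.
- Gibbs states minimize $F(\varphi)-\mu\varphi(\hat N)$, and they minimize $F$ at fixed particle number.
- A projective measurement with $m$ outcomes lowers the entropy by at most $\log m$ on average.

**Hopping.** The operator $K_{xy}$ vanishes unless exactly one of $x,y$ is occupied, in which case it moves the electron to the other site, up to a sign. Thus

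$$
\pm K_{xy}\le(n_x-n_y)^2\le1. \tag{1}
$$

Its expectation is zero in any state that commutes with the particle number of a set containing exactly one of $x,y$.

**Geometry.** A set $A$ spans $(z|A|-|\partial A|)/2$ edges. Finite subsets of $\mathbb Z^d$ satisfy the isoperimetric inequality $|\partial A|\ge2d|A|^{1-1/d}$, and we regard them as subsets of $\mathbb T_k$ when $k$ is large.

The symmetries of either lattice act transitively on its edges, also on the torus. For $A_d$, put $e_0=0$ in this sentence only; the neighbors of the origin are the vectors $e_i-e_j$ with $0\le i\neq j\le d$, and permuting the indices gives linear symmetries.

The next lemma is the quantum form of Shearer's inequality [CGFS86].

**Lemma 3.1 (Entropy of restrictions).** *If $\omega$ is a translation-invariant state on $\mathbb T_k$ and $A\subseteq\mathbb T_k$, then $\mathcal S(\omega|_A)\ge|A|k^{-d}\mathcal S(\omega)$.*

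*Proof.* Order the sites, and set $a_x=\mathcal S(\omega|_{\{y\le x\}})-\mathcal S(\omega|_{\{y<x\}})$. Then $\sum_xa_x=\mathcal S(\omega)$. Add the sites of a translate $A+v$ in this order. By strong subadditivity, adding $x$ changes the entropy by at least $a_x$. Hence $\mathcal S(\omega|_A)=\mathcal S(\omega|_{A+v})\ge\sum_{x\in A+v}a_x$, and we average over $v$. ∎

**Lemma 3.2 (Cost of measurement).** *Starting from a state $\omega$, measure a finite sequence of operators $n_x$, choosing each site from earlier outcomes and independent randomness. Let $\tau$ be the record, $\omega_\tau$ the resulting state, and $q$ the number of measurements. Then*

$$
\mathbb E\,F(\omega_\tau)\le F(\omega)+(z|t|+T\log2)\,\mathbb E\,q .
$$

*Proof.* Consider one measurement of $n_x$, averaged over its outcome. It sets the expectations of the hopping terms at $x$ to zero and preserves those of all other terms, which commute with $n_x$. By (1), the energy rises by at most $z|t|$. The entropy falls by at most $\log2$. Apply this conditionally at each step and sum. ∎

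## 4 Proof of Theorem 1

Throughout this section the lattice is hypercubic.

### 4.1 The Heisenberg model on subsets

For $\beta>0$ and a set $X$, let $Z(X)$ be the trace of $\exp(-\beta J\sum_{xy\subset X}\mathbf S_x\cdot\mathbf S_y)$ over $(\mathbb C^2)^{\otimes X}$. The following is a chessboard estimate, proved by the methods of [DLS78, FILS78].

**Lemma 4.1 (Comparison with the full torus).** *If $k\ge4$ is even and $X\subseteq\mathbb T_k$, then $Z(X)\le Z(\mathbb T_k)^{|X|/k^d}$.*

*Proof.* Split the torus into halves by two opposite hyperplanes that bisect edges. Let $X^+$ and $X^-$ be the reflection-symmetric sets that agree with $X$ on the first and second half, respectively. We first show that

$$
Z(X)^2\le Z(X^+)Z(X^-). \tag{2}
$$

Place a decoupled spin on each site outside the set. Since $|X^+|+|X^-|=2|X|$, this multiplies both sides of (2) by the same power of $2$. Next, rotate the spins of the odd sublattice by $\pi$ about the second axis. This turns $-\mathbf S_x\cdot\mathbf S_y$ into $\sum_aR^a_xR^a_y$, where the matrices $R^1=S^1$, $R^2=iS^2$ and $R^3=S^3$ are real.

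After identifying the halves by reflection, the exponent has the form

$$
B_+\otimes1+1\otimes B_-+\sum_jG_{+,j}\otimes G_{-,j}.
$$

The index $j$ runs over crossing edges and spin components. Each $G_{\pm,j}$ equals $\sqrt{\beta J}\,\mathbf 1_X(x)R_x^a$, where $x$ is the endpoint in the corresponding half. All these matrices are real. By the Trotter formula, the trace is the limit as $m\to\infty$ of

$$
\operatorname{Tr}\Big[\big(e^{B_+/m}\otimes e^{B_-/m}\big)\Big(1+\tfrac1m\sum_jG_{+,j}\otimes G_{-,j}\Big)\Big]^m=\sum_wa_w^+a_w^- .
$$

On the right we have expanded the product. The real numbers $a_w^\pm$ are traces over the two halves, given by the same formula in each. The corresponding sums for $X^\pm$ are $\sum_w(a_w^\pm)^2$, so Cauchy–Schwarz gives (2).

Now set $\Psi(X)=\log Z(X)-|X|k^{-d}\log Z(\mathbb T_k)$. Among the maximizers of $\Psi$, choose $X$ with the smallest boundary. If $\partial X$ contains an edge, reflect in the hyperplanes that bisect it. By (2), both $X^+$ and $X^-$ are maximizers. But $|\partial X^+|+|\partial X^-|<2|\partial X|$, a contradiction. Hence $X$ is empty or the whole torus, and $\max\Psi=0$. ∎

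### 4.2 Bounding the energy and the perimeter

We regard $|\partial X|$ as an operator, namely a function of the $n_x$. Since $X$ spans $d|X|-|\partial X|/2$ edges, (1) gives, on a box or a torus,

$$
H\ge J\sum_{xy}\mathbf S_x\cdot\mathbf S_y-du\hat N+\kappa|\partial X|. \tag{3}
$$

The right side commutes with every $n_x$. On the subspace with occupied set $X$, its first term is the Heisenberg Hamiltonian of $X$. Letting $\beta\to\infty$ and then $k\to\infty$ in Lemma 4.1 shows that this Hamiltonian is at least $(e_0+du)|X|$. Therefore

$$
H_{Q_L}\ge e_0\hat N+\kappa|\partial X|. \tag{4}
$$

*Proof of Theorem 1.* The lower bound on $E_{L,N}$ follows from (4) and the isoperimetric inequality.

For the upper bound, let $m=\lceil N^{1/d}\rceil\le L$, and let $A$ consist of the first $N$ sites of $Q_m$ in lexicographic order. Every axis-parallel line meets $A$ in an interval, so $|\partial A|\le2dm^{d-1}\le2^ddN^{1-1/d}$.

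Take the normalized projection onto the ground space of the fully occupied torus $\mathbb T_k$. In this state all edges have the same energy $-w$, where $w\le3J/4+u$ and $-dw\to e_0$ as $k\to\infty$. Restrict the state to $A$, and leave the rest of $Q_L$ empty. The energy is $-w(dN-|\partial A|/2)$, which gives the upper bound with $C_1=2^{d-1}d(3J/4+u)$.

The tail bound is an Agmon-type estimate, and it suffices to treat pure states. Let $\psi=\sum_X\psi_X$ be a normalized ground state, decomposed by occupied set. Put $E=E_{L,N}$ and $W=e^{s|\partial X|}$, with values $W_X$. The eigenvalue equation gives

$$
\langle W\psi,(H-E)W\psi\rangle=-\frac12\sum_{X,X'}(W_X-W_{X'})^2\langle\psi_X,H\psi_{X'}\rangle .
$$

A pair contributes only if $X'$ arises from $X$ by one hop. There are at most $|\partial X|$ such sets $X'$. For each, the corresponding block of $H$ has norm at most $|t|$, and the two perimeters differ by at most $4d$. The right side is thus at most

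$$
|t|\big(\cosh(4ds)-1\big)\sum_X|\partial X|\,W_X^2\|\psi_X\|^2 .
$$

By (4) and the upper bound on $E$, the left side is at least

$$
\sum_X\big(\kappa|\partial X|-C_1N^{1-1/d}\big)W_X^2\|\psi_X\|^2 .
$$

Choose $\theta>0$ with $|t|(\cosh(2d\theta)-1)\le\kappa/2$, and set $C_2=2C_1/\kappa$. Comparing the two bounds with $\lambda=2s\in[0,\theta]$, we find

$$
\frac{d}{d\lambda}\log\mathbb E\,e^{\lambda|\partial X|}\le C_2N^{1-1/d}.
$$

Integrating over $[0,\theta]$ and applying Markov's inequality completes the proof. ∎

*Proof of Corollary 1.1.* Let $\beta=1/T$, and let $\mu_k=-Tk^{-d}\log Z(\mathbb T_k)-du$, which tends to $f_0$. For even $k$, (3) and Lemma 4.1 give

$$
\operatorname{Tr}e^{-\beta(H-\mu_k\hat N)}\le\sum_{X\subseteq\mathbb T_k}e^{-\beta\kappa|\partial X|}\le2\,(1+e^{-\beta\kappa})^{k^d}.
$$

The last step keeps only the edges of a spanning tree. Since each $g_k$ is $1$-Lipschitz, $g(f_0)\ge-Te^{-\kappa/T}$. Thus $f(\rho)\ge\rho f_0-Te^{-\kappa/T}$. Conversely, the empty and fully occupied sectors give $g(\mu)\le\min\{0,f_0-\mu\}\le\rho(f_0-\mu)$, so $f(\rho)\le\rho f_0$. ∎

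## 5 Proof of Theorem 2

### 5.1 Spin correlations

Set $b=(d+1)/(4d)$ on the hypercubic lattice and $b=7/30$ on $A_d$. Then

$$
\Delta:=u-bJ=\begin{cases}V-J/(4d)&\text{on the hypercubic lattice,}\\ V+J/60&\text{on }A_d.\end{cases}
$$

The hypothesis of Theorem 2 implies $\Delta>0$. The next lemma uses Anderson's method of finite clusters [And51].

**Lemma 5.1 (Bound on bond correlations).** *If a state $\omega$ on a large torus is invariant under the lattice symmetries, then $-\omega(\mathbf S_x\cdot\mathbf S_y)\le b$ for every edge $xy$.*

*Proof.* All edges have the same correlation, so it suffices to bound a weighted sum over one cluster. We may assume that the cluster is fully occupied, since replacing an empty site by an independent, maximally mixed spin changes no spin correlation. Recall that, if a set of spins not containing $0$ has total spin $\mathbf M$ with quantum number $j$, then $\mathbf S_0\cdot\mathbf M\ge-(j+1)/2$.

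On the hypercubic lattice, apply this to the $2d$ neighbors of the origin. Since $j\le d$, the $2d$ edges contribute at least $-(d+1)/2$.

On $A_d$, the neighbors $e_1,\ e_2,\ e_2-e_1,\ -e_1,\ -e_2,\ e_1-e_2$ form a hexagon. Let $\mathbf M$ be its total spin, and let $Y$ be the sum of $\mathbf S_x\cdot\mathbf S_y$ over its six edges. The operator $Y$ commutes with $\mathbf M$, and we bound it according to $j$.

- If $j=3$, then $Y=3/2$.
- If $j=2$, the eigenvalues of $Y$ are one-magnon energies $3/2-(1-\cos p)$, so $Y\ge-1/2$.
- In all cases $Y\ge-3$, because the hexagon splits into three two-edge paths, each contributing at least $-1$.

Hence $4\,\mathbf S_0\cdot\mathbf M+Y$ is at least $-13/2$ when $j\in\{2,3\}$, and at least $-7$ when $j\le1$. The total weight of its edges is $4\cdot6+6=30$. ∎

### 5.2 Inserting a region into an equilibrium state

For $r\in(0,1)$, define

$$
w_r=|t|+\min\{\,bJ+u,\ (3J/4+u)\,r\,\}.
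$$

For an affine function $\ell(\rho)=a+\mu\rho$, we write $\ell[v,N]=av+\mu N$. This equals $v\,\ell(N/v)$ when $v>0$.

**Lemma 5.2 (Insertion).** *For every $r\in(0,1)$, there is an affine function $\ell_r\le f$ with $\ell_r(r)=f(r)$ such that the following hold for every finite $A\subset\mathbb Z^d$.*

*(a) Every state $\varphi$ on $A$ satisfies*

$$
F(\varphi)\ge\ell_r\big[\,|A|,\varphi(\hat N)\,\big]+\sum_{xy\in\partial A,\ x\in A}\Big(ur\,\varphi(n_x)-\frac{w_r}2\Big).
$$

*(b) Some state $\varphi$ on $A$ satisfies $\varphi(\hat N)=r|A|$ and $F(\varphi)\le|A|f(r)+w_r|\partial A|/2$.*

*Proof.* Choose $\mu_k$ so that the grand canonical Gibbs state $\omega_k$ on $\mathbb T_k$ has density $r$. By concavity, $\mu_k$ maximizes $g_k(\mu)+\mu r$. The difference $g_k(\mu)-\min\{0,-\mu\}$ is bounded uniformly in $k$ and $\mu$, so the sequence $\mu_k$ is bounded.

Pass to a subsequence along which $\mu_k\to\mu$. The functions $g_k$ are $1$-Lipschitz, so $g_k(\mu_k)\to g(\mu)$ and $f(r)=g(\mu)+\mu r$. We take $\ell_r(\rho)=g(\mu)+\mu\rho$.

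The state $\omega_k$ is invariant under lattice symmetries and spin rotations. In particular, $\omega_k(\mathbf S_y)=0$, and all edges have the same energy $-w$. We have $w\le w_r$, by (1), Lemma 5.1, and the inequalities $-\mathbf S_x\cdot\mathbf S_y\le\frac34n_xn_y$ and $\omega_k(n_xn_y)\le r$. Counting edges and using Lemma 3.1, we obtain for every $A'\subseteq\mathbb T_k$ that

$$
F(\omega_k|_{A'})-\mu_kr|A'|\le g_k(\mu_k)|A'|+\frac{w_r}2|\partial A'|. \tag{5}
$$

Part (b) follows by taking $A'=A$ and a limit point of the states $\omega_k|_A$.

For (a), apply the variational principle to $\varphi\otimes\omega_k|_{\mathbb T_k\setminus A}$. On an edge $xy\in\partial A$ with $x\in A$, the hopping and exchange terms have zero expectation, so the energy is $-ur\,\varphi(n_x)$. Using (5) with $A'=\mathbb T_k\setminus A$ gives

$$
g_k(\mu_k)k^d\le F(\varphi)-\mu_k\varphi(\hat N)+g_k(\mu_k)(k^d-|A|)+\sum_{xy\in\partial A,\ x\in A}\Big(\frac{w_r}2-ur\,\varphi(n_x)\Big).
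$$

Cancel the terms $g_k(\mu_k)k^d$ and let $k\to\infty$. ∎

### 5.3 Contours and bridging

Fix $X\subseteq Q_L$, and let $n:\mathbb Z^d\to\mathbb Z/2\mathbb Z$ be its indicator. A *cell* is a translate of $\{0,1\}^d$. Every edge of either lattice lies in a cell. A cell is *mixed* if $n$ is not constant on it.

A *contour* $\gamma$ is a connected component of the set of mixed cells, where two cells are adjacent if they share a site. We write $|\gamma|$ for its number of cells and $\overline\gamma$ for their union. For a set $\Gamma$ of contours, put $\|\Gamma\|=\sum_{\gamma\in\Gamma}|\gamma|$. A *row* is one of the $L^{d-1}$ lines parallel to $e_1$ that meet $Q_L$.

**Lemma 5.3 (Interiors of contours).** *Each contour $\gamma$ determines a function $s_\gamma:\mathbb Z^d\to\mathbb Z/2\mathbb Z$, vanishing outside $Q_L$, with the following properties.*

1. *The function $s_\gamma+n$ is constant on each cell of $\gamma$, and $s_\gamma$ is constant on every other cell.*
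2. *The sum of $s_\gamma$ over all contours equals $n$.*
3. *A row contains at most $|\gamma|$ sites with $s_\gamma=1$, and it contains none unless it meets $\overline\gamma$.*

*Proof.* For a hypercubic edge $xy$, set $\alpha(xy)=n_x+n_y$ if the edge lies in a cell of $\gamma$, and $\alpha(xy)=0$ otherwise. If $n_x\ne n_y$, then all cells containing the edge belong to one contour. Thus $\alpha$ vanishes on every cell outside $\gamma$.

Every unit square lies in a cell, so $\alpha$ sums to zero around it. Unit squares generate all cycles of $\mathbb Z^d$, so $\alpha(xy)=s_\gamma(x)+s_\gamma(y)$ for some function $s_\gamma$. This function is constant on the connected set $\mathbb Z^d\setminus Q_L$, and we normalize it to vanish there. This proves property 1.

The function $n+\sum_\gamma s_\gamma$ is constant across every hypercubic edge and vanishes outside $Q_L$, which proves property 2.

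Along a row, $s_\gamma$ changes only across edges contained in $\overline\gamma$. By connectedness, the first coordinates of $\overline\gamma$ lie in an interval of $|\gamma|+1$ integers. This proves property 3. ∎

**Lemma 5.4 (Bridging a quantum state).** *Let $\xi\in(0,1)$ and $M=2^{d-1}(3^d/\xi+4^d)$. For every state on $Q_L$, there is a measurement procedure as in Lemma 3.2 whose record determines a set $\Lambda\subseteq Q_L$ with the following properties.*

1. *On each edge of $\partial\Lambda$, the endpoint in $\Lambda$ was found occupied. The other endpoint was found empty or lies outside $Q_L$.*
2. $\mathbb E|X\triangle\Lambda|\le\xi L^d$.
3. $\mathbb E\,q\le M\,\mathbb E|\partial\Lambda|$.

*Proof.* The operators $n_x$ commute. We may therefore analyze the procedure by sampling $X$ first and reading off its values.

Choose independent, uniformly random rows $R_1,R_2,\dots$. Let $\Gamma_m$ be the set of contours that meet $R_1\cup\dots\cup R_m$, and let $\Lambda_m$ be the set on which $\sum_{\gamma\in\Gamma_m}s_\gamma=1$.

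To find $\Gamma_m$, examine every cell that meets one of the $m$ rows. Whenever an examined cell is mixed, also examine all cells that share a site with it. Examining a cell means measuring its unmeasured sites in $Q_L$, one at a time. The mixed cells found are exactly those of $\Gamma_m$, so the record determines $\Lambda_m$. The number of measurements satisfies

$$
q\le3^dLm+4^d\|\Gamma_m\|. \tag{6}
$$

By Lemma 5.3, the indicator of $X\triangle\Lambda_m$ is $\sum_{\gamma\notin\Gamma_m}s_\gamma$. This function vanishes on the chosen rows and is constant on each cell of $\Gamma_m$. Every contour of $\Gamma_m$ is connected and meets a chosen row. Hence $X$ and $\Lambda_m$ agree on all cells of $\Gamma_m$.

The indicator of $\Lambda_m$ is constant on every other cell. Each edge of $\partial\Lambda_m$ therefore lies in a cell of $\Gamma_m$, which proves property 1 for every $m$. Conversely, each cell of $\Gamma_m$ contains a hypercubic edge of $\partial\Lambda_m$, and such an edge lies in $2^{d-1}$ cells. Thus

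$$
\|\Gamma_m\|\le2^{d-1}|\partial\Lambda_m|. \tag{7}
$$

It remains to choose $m$. Every site of $X\triangle\Lambda_m$ has $s_\gamma=1$ for some $\gamma\notin\Gamma_m$. By property 3 of Lemma 5.3, the row $R_{m+1}$ contains at most $\|\Gamma_{m+1}\|-\|\Gamma_m\|$ such sites. Averaging gives

$$
\mathbb E\|\Gamma_{m+1}\|-\mathbb E\|\Gamma_m\|\ge L^{1-d}\,\mathbb E|X\triangle\Lambda_m|.
$$

Since $\|\Gamma_m\|$ is bounded uniformly in $m$, there is a least integer $m\ge0$ with $\mathbb E|X\triangle\Lambda_m|\le\xi L^d$. This integer depends on the initial state but is not random. We take $\Lambda=\Lambda_m$, so property 2 holds. By minimality, $\mathbb E\|\Gamma_m\|\ge\xi Lm$. Together with (6) and (7), this proves property 3. ∎

### 5.4 Bounding the free energy from below

We now fix the constants. Given $\eta\in(0,1/4]$, set

$$
\delta=\min\Big\{\frac\eta4,\frac{\Delta}{24u}\Big\},\qquad\xi=\frac{\delta\eta}2,\qquad\varepsilon=\frac{\Delta}{8J\,(1+M(z+1))},
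$$

with $M$ as in Lemma 5.4. From now on $|t|,T\le\varepsilon J$, so

$$
|t|+M(z|t|+T\log2)\le\Delta/8. \tag{8}
$$

Constants $C,C',\dots$ are $J$ times a function of $d$, $V/J$ and $\eta$. Let $\chi$ be the affine function that agrees with $f$ at $\delta$ and $1-\delta$.

**Lemma 5.5 (Lower bound with a surface term).** *Let $\omega$ be a state on $Q_L$ with mean density $\rho\in[\eta,1-\eta]$, and let $\Lambda$ be the set from Lemma 5.4. Then*

$$
F(\omega)\ge L^d\chi(\rho)+\frac\Delta4\,\mathbb E|\partial\Lambda|-CL^{d-1}.
$$

*Proof.* Condition on the record $\tau$, and put $G=Q_L\setminus\Lambda$. Each edge between $\Lambda$ and $G$ has an endpoint that was found empty, so its energy in $\omega_\tau$ is zero. Subadditivity of entropy gives

$$
F(\omega_\tau)\ge F(\omega_\tau|_\Lambda)+F(\omega_\tau|_G).
$$

Apply Lemma 5.2(a) to $\Lambda$ with $r=1-\delta$. All boundary sites of $\Lambda$ are occupied, so each edge of $\partial\Lambda$ contributes at least

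$$
u(1-\delta)-\frac{|t|+bJ+u}2=\frac\Delta2-u\delta-\frac{|t|}2 .
$$

Apply it also to $G$ with $r=\delta$. Since $3J/4\le3u$, each edge of $\partial G$ contributes at least $-2u\delta-|t|/2$. Moreover, $|\partial G|\le|\partial\Lambda|+|\partial Q_L|$.

Write $v_+=\mathbb E|\Lambda|$, $v_-=\mathbb E|G|$, $N_+=\mathbb E|X\cap\Lambda|$ and $N_-=\mathbb E|X\cap G|$. We average over $\tau$ and subtract the cost of measurement, using Lemma 3.2 and property 3 of Lemma 5.4. By (8) and $3u\delta\le\Delta/8$, the resulting coefficient of $\mathbb E|\partial\Lambda|$ is at least $\Delta/4$. Thus

$$
F(\omega)\ge v_+\,\ell_{1-\delta}\Big(\frac{N_+}{v_+}\Big)+v_-\,\ell_\delta\Big(\frac{N_-}{v_-}\Big)+\frac\Delta4\,\mathbb E|\partial\Lambda|-CL^{d-1}. \tag{9}
$$

Property 2 of Lemma 5.4 gives $v_\pm\ge(\eta-\xi)L^d\ge\eta L^d/2$. It also bounds both $v_+-N_+$ and $N_-$ by $\xi L^d$. By the choice of $\xi$,

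$$
N_+/v_+\ge1-\delta\qquad\text{and}\qquad N_-/v_-\le\delta .
$$

The line $\ell_{1-\delta}$ meets $\chi$ at $1-\delta$ and satisfies $\ell_{1-\delta}(\delta)\le f(\delta)=\chi(\delta)$. Hence $\ell_{1-\delta}\ge\chi$ on $[1-\delta,1]$. Likewise, $\ell_\delta\ge\chi$ on $[0,\delta]$. We may therefore replace both lines in (9) by $\chi$, after which the first two terms sum to $L^d\chi(\rho)$. ∎

*Proof of Theorem 2, part 1.* Apply Lemma 5.5 to the state given by Lemma 5.2(b) with $A=Q_L$ and $r=1/2$. Dividing by $L^d$ and letting $L\to\infty$ gives $f(1/2)\ge\chi(1/2)$. A convex function that reaches its chord at an interior point coincides with it. Therefore

$$
f=\chi\quad\text{on }[\delta,1-\delta]\supseteq[\eta,1-\eta]. \tag{10}
$$

By Legendre duality, $g(\mu)=\min_\rho(f(\rho)-\mu\rho)$. When $\mu$ is the slope of $\chi$, every $\rho\in[\delta,1-\delta]$ is a minimizer. The one-sided derivatives of $-g$ at this point are thus at most $\delta$ and at least $1-\delta$. ∎

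### 5.5 Fixing the number of electrons

To control the perimeter, we need a matching upper bound at fixed particle number. As in [COR24], we get it from a particular division of the domain into pure regions. We have no concentration estimate for the particle number in either phase, so we choose the regions one at a time, each correcting the count left by the previous ones.

**Lemma 5.6 (Upper bound at fixed particle number).** *For every integer $N\in[\eta L^d,(1-\eta)L^d]$, some state $\varphi$ on $Q_L$ with exactly $N$ electrons satisfies $F(\varphi)\le L^d\chi(N/L^d)+CL^{d-1}$.*

*Proof.* For a state $\varphi$ on a rectangular box $A$, let $\Phi(\varphi)=F(\varphi)-\chi[\,|A|,\varphi(\hat N)\,]$.

We first construct a dense and a dilute state on each box. Let $r=1-\eta/2$. This point is interior to $[\delta,1-\delta]$, so $\ell_r=\chi$ by (10). By Lemma 5.2, every state on $A$ has $\Phi\ge-C|\partial A|$, and some state of mean density $r$ has $\Phi\le C|\partial A|$.

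Measure $\hat N$ in the latter state. This raises the mean of $\Phi$ by at most $T\log(|A|+1)\le C'|\partial A|$. By Markov's inequality, at least $(1-\eta)|A|$ electrons are found with probability at least $1/2$. The variable $\Phi+C|\partial A|$ is nonnegative, so conditioning on this event at most doubles its mean.

Thus $A$ carries a *dense* state, which has a definite particle number at least $(1-\eta)|A|$ and satisfies $\Phi\le C''|\partial A|$. Taking $r=\eta/2$ similarly gives a *dilute* state, with a definite particle number at most $\eta|A|$ and the same bound on $\Phi$.

We now fill $Q_L$ in stages. At each stage, the unfilled region is a box, and the electrons still to be placed have some density $\rho'\in[\eta,1-\eta]$ in it. If its longest side has length $m\ge3$, cut off a slab of $\lfloor m/3\rfloor$ layers perpendicular to that side. The slab holds a fraction $\lambda\in[1/5,1/3]$ of the volume.

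If $\rho'\ge1/2$, put a dense state in the slab. The density left to be placed is then at most $\rho'$, and it is at least

$$
\frac{1/2-\lambda}{1-\lambda}\ge\frac14\ge\eta .
$$

If $\rho'<1/2$, use a dilute state, and the symmetric bounds hold. In either case the construction can continue. When all sides have length at most $2$, place the remaining electrons arbitrarily.

The product of these states has exactly $N$ electrons. Every $d$ stages, the longest side is multiplied by at most $4/5$. Since $d\ge2$, the perimeters of the pieces are bounded by a geometric series with sum $O(L^{d-1})$. This controls both the sum of the values of $\Phi$ and the energy of the edges between pieces. ∎

*Proof of Theorem 2, part 2.* Let $\omega$ be the Gibbs state of $N$ electrons in $Q_L$. It minimizes $F$ at this particle number, so Lemmas 5.5 and 5.6 give

$$
\mathbb E|\partial\Lambda|\le\frac{C}{\Delta}L^{d-1}.
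$$

Lemma 5.4 gives $\mathbb E|X\triangle\Lambda|\le\xi L^d\le\eta^2L^d/8$. Set $D=2C/(\eta\Delta)$. By Markov's inequality, the two conditions in Definition 1.2 fail for $\Lambda$ with probabilities at most $\eta/8$ and $\eta/2$. Hence $\mathsf{Separated}(\eta,D)$ has probability at least $1-\eta$. ∎
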